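# The Least Number of Excluson Species in Multi-Orbital Solvable Models of the Mott Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many species of particles with mutual exclusion statistics are needed to describe the multi-orbital Hatsugai–Kohmoto model exactly, in any dimension. Let the orbitals interact along the edges of a graph $\Gamma$. At all temperatures and couplings the model is a generalized ideal gas of one magnon species and $\kappa(\Gamma)$ charge species, where $\kappa(\Gamma)$ is the least weighted number of cliques in a chordal graph containing $\Gamma$. For almost all couplings no description with fewer species exists, whatever its statistics matrix. The proof uses a classification of the statistics that a finite number of states per momentum can carry.

## 1. Introduction

A fermion removes one state from those open to the next particle, and a boson removes none. Haldane [1] allowed this number to be arbitrary, and allowed one species to change the number of states open to another. Wu [2] derived the thermodynamics of an ideal gas of such particles, called exclusons. The definition does not refer to the dimension of space, but the best known realizations are integrable chains and quantum Hall liquids.

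Hatsugai, Kohmoto, Koma and Wu [3] found a realization in every dimension. They considered the Hatsugai–Kohmoto (HK) model [4], which has a Mott transition and decouples in momentum space. When double occupancy is suppressed, this model is an ideal gas of charges and magnons, in which each charge supplies one state for a magnon. The description fails once double occupancy sets in. Vitoriano, Bejan, Macêdo and Coutinho-Filho [5] covered all couplings by using three species. Multi-orbital HK models have since been widely studied [6], but to our knowledge their excluson content has not been determined.

Any system with finitely many states per momentum becomes an excluson gas if each state other than the vacuum is declared a species. The description of Ref. [5] is of this kind, and for $M$ orbitals the recipe gives $4^M-1$ species. The charge–magnon picture is useful only if it can do better, so we ask for the least possible number.

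We answer this question exactly for every pattern of inter-orbital density interactions with generic couplings. For instance, a ring of $M$ orbitals needs $18M-27$ species, and $M$ fully coupled orbitals need $3^M$. For one orbital we recover the counts of Refs. [3] and [5] and show that both are optimal. Along the way we prove that the statistics matrix of any HK-type model must be integer and triangular.

Several ingredients come from earlier work. Species that supply states to other species were studied systematically in Ising chains by Liu, Lu, Müller and Karbach [7]. Radchenko and Rodriguez Villegas [8] solved triangular systems of the form of Wu's equations and related them to chordal graphs. Our construction adapts the junction-tree factorization [9]. Our lower bound borrows from the theory of monotone arithmetic circuits [10,11,12]: Jerrum and Snir [11] put weights on parse trees, and Komarath, Pandey and Rahul [12] extracted tree decompositions from them. Ref. [12] finds the growth exponent of the circuit size for a fixed graph as the number of states per vertex tends to infinity. Here each vertex has two or three charge states and we need the exact count, which the weight (18) below provides.

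## 2. Excluson Description

Consider $m$ species in a cell of $\ell$ momenta. The Haldane–Wu number of states with $N_i$ particles of species $i$ is

$$
W=\prod_i\binom{D_i+N_i-1}{N_i},\qquad D_i=\ell G_i-\sum_j g_{ij}N_j. \tag{1}
$$

Let $\epsilon_i$ be the energy of species $i$, including its chemical potential, and put $x_i=e^{-\epsilon_i/T}$. For large $\ell$ the thermodynamic potential per momentum is $-T\log\Xi$, where [2]

$$
\Xi=\prod_i(1-y_i)^{-G_i},\qquad x_i=y_i\prod_j(1-y_j)^{-g_{ji}}. \tag{2}
$$

In Wu's notation $y_i=1/(1+w_i)$.

Let $H=\sum_kH_k$, where $H_k$ acts on a finite-dimensional space at momentum $k$. An *excluson description* of $H_k$ consists of a real matrix $g$, a real vector $G$, and nonzero commuting Hermitian operators $N_1,\dots,N_m$ with nonnegative integer eigenvalues. These must satisfy

$$
H_k=E_0+\sum_i\epsilon_iN_i \tag{3}
$$

for some real constants, and

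$$
P(x)\equiv\operatorname{Tr}\prod_i x_i^{N_i}=\Xi \tag{4}
$$

for $y$ in some nonempty open subset of $(0,1)^m$.

Thus the species numbers are good quantum numbers, as in Refs. [3,5], and their counting has to agree with (1) only thermodynamically. We assume nothing about the signs or the rationality of $g$ and $G$. All the data may depend on $k$ and on the couplings.

**Theorem 1.** *In any excluson description the species can be numbered so that*

$$
g=(1-A)^{-1}(1-B),\qquad G=(1-A)^{-1}e. \tag{5}
$$

*Here $A$ and $B$ are strictly lower triangular matrices, $e$ is a vector, and all their entries are nonnegative integers. Moreover,*

$$
P=\prod_ip_i^{e_i},\qquad p_i=\prod_{j>i}p_j^{A_{ji}}+x_i\prod_{j>i}p_j^{B_{ji}}. \tag{6}
$$

*Conversely, every pair (5) for which (6) involves all the $x_i$ occurs in some description.*

*Proof.* We show first that $g$ is triangular, then that it is integer, and finally that $P$ factorizes.

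By analyticity, (4) holds whenever all $y_i<1$. Put $\Lambda=1-g$, $Y=\operatorname{diag}(y_i)$ and $\bar N_i=x_i\,\partial\log P/\partial x_i$. Differentiating the logarithm of (4) with respect to each $y_j$ gives

$$
\bar N=YF,\qquad F=G+\Lambda\bar N. \tag{7}
$$

Let $\Delta=\det(1-Y\Lambda)$. By Cramer's rule, $\Delta\bar N_i$ is a polynomial of degree at most one in each $y_j$. Hence $\bar N_i$ is a rational function of $y$. It also equals

$$
x_i\,\frac{\partial P}{\partial x_i}\prod_j(1-y_j)^{G_j},
$$

which continues holomorphically along every complex path that avoids the hyperplanes $y_j=1$. Its reduced denominator can therefore contain only factors $1-y_j$. Such a factor would make $\bar N_i$ unbounded on $(0,1)^m$, where $0<\bar N_i\le\deg P$. So $\bar N_i$ is a nonzero polynomial. Since it divides $\Delta\bar N_i$, it has degree at most one in each variable.

It follows from (7) that $F_i$ is a nonzero polynomial independent of $y_i$. Differentiating (7) shows that $(1-Y\Lambda)\,\partial\bar N/\partial y_i$ is $F_i$ times the $i$-th unit vector. Solving for the $i$-th component gives

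$$
F_i=\frac{\partial\bar N_i}{\partial y_i}=F_i\,\frac{\Delta|_{y_i=0}}{\Delta}.
$$

Thus $\Delta$ is independent of every $y_i$, and all principal minors of $\Lambda$ vanish. Draw an arrow $j\to i$ whenever $\Lambda_{ij}\ne0$. A shortest directed cycle, or a loop, would give a nonzero principal minor. There is therefore no cycle, and we can number the species so that $\Lambda$ is strictly lower triangular.

For any such $\Lambda$, Eq. (2) written in terms of $u_i=1/(1-y_i)$ reads

$$
\Xi=\prod_iu_i^{G_i},\qquad u_i=1+x_i\prod_{j>i}u_j^{\Lambda_{ji}}. \tag{8}
$$

Expanding successively in $x_1,x_2,\dots$, we obtain

$$
\Xi=\sum_N\prod_i\binom{F_i(N)}{N_i}x_i^{N_i},\qquad F_i(N)=G_i+\sum_{j<i}\Lambda_{ij}N_j. \tag{9}
$$

Call $(N_1,\dots,N_{i-1})$ reachable if the first $i-1$ binomials are nonzero. Since the series terminates, $F_i$ is a nonnegative integer on every reachable sequence. The zero sequence shows that $G_i$ is an integer. Because $x_j$ occurs in $P$, some reachable sequence has $F_j\ge1$. Continue it with $N_j=0$ or $N_j=1$, followed by zeros. For $i>j$ the two resulting values of $F_i$ differ by $\Lambda_{ij}$, which is thus an integer.

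We now construct $A$, $B$ and $p_i$ by descending induction on $i$. Suppose that $u_j=p_j/\prod_{l>j}p_l^{A_{lj}}$ for all $j>i$. Then

$$
\prod_{j>i}u_j^{\Lambda_{ji}}=\prod_{l>i}p_l^{[(1-A)\Lambda]_{li}}.
$$

Write each exponent on the right as $B_{li}-A_{li}$, with both terms nonnegative and one of them zero. Define $p_i$ by (6). Then (8) gives $u_i=p_i/\prod_{l>i}p_l^{A_{li}}$, as required.

By the same induction the $p_i$ are pairwise nonproportional irreducible polynomials. Indeed, $p_i$ has degree one in $x_i$ with coprime coefficients, and no later $p_j$ contains $x_i$. We have $P=\prod_ip_i^{e_i}$ with $e=(1-A)G$, so unique factorization gives $e_i\ge0$. Finally, $(1-A)\Lambda=B-A$ is equivalent to the first equation of (5).

For the converse, the functions $u_i=p_i/\prod_lp_l^{A_{li}}$ solve (8), and $\Xi$ is the polynomial (6). Take one basis state for each term of its expansion. ∎

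In particular $g_{ii}=1$, and no entry of $g$ is fractional. The counting is also exact at finite size: replacing $G$ by $\ell G$ in (9) gives (1) with bare numbers $\ell G_i+1$.

The terms in the expansion of (6) can be pictured as *forests*. A forest has $e_i$ roots of type $i$, and each node is marked empty or occupied. An empty node of type $i$ has $A_{ji}$ children of type $j$, and an occupied one has $B_{ji}$. Roots and children are distinguishable, and $N_i$ counts the occupied nodes of type $i$. By (4), the forests can be matched one to one with a joint eigenbasis of the $N_i$, preserving all the $N_i$.

## 3. Multi-Orbital Model in Arbitrary Dimensions

Take $M$ orbitals with arbitrary dispersions on a $d$-dimensional lattice, and a graph $\Gamma$ whose vertices are the orbitals. The Hamiltonian is $H=\sum_kH_k$ with

$$
H_k=\sum_a\Big[\xi_a(k)\,n_a-h\,(n_{a\uparrow}-n_{a\downarrow})+U_a\,n_{a\uparrow}n_{a\downarrow}\Big]+\sum_{ab\in\Gamma}U_{ab}\,n_an_b. \tag{10}
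$$

All number operators refer to momentum $k$, and $n_a=n_{a\uparrow}+n_{a\downarrow}$ is the charge of orbital $a$. The band energy $\xi_a(k)$ is measured from the chemical potential, and $h$ is the Zeeman energy. We allow $U_a=\infty$, which removes the doubly occupied state. The charge $n_a$ then takes $q_a=2$ values, and otherwise it takes $q_a=3$ values. For a set $C$ of orbitals we write $q(C)=\prod_{a\in C}q_a$.

A *completion* of $\Gamma$ is an ordering of the orbitals, together with a set $\pi(a)$ of earlier orbitals for each $a$, such that:

1. $\pi(a)$ contains every earlier neighbor of $a$ in $\Gamma$;
2. of any two members of $\pi(a)$, the earlier belongs to $\pi$ of the later.

Define

$$
\kappa(\Gamma)=\min_{\text{completions}}\ \sum_a(q_a-1)\,q(\pi(a)). \tag{11}
$$

Joining each $a$ to $\pi(a)$ gives a chordal graph containing $\Gamma$, and every such graph arises in this way [13]. The sum in (11) counts its nonempty cliques $K$, each with weight $\prod_{a\in K}(q_a-1)$.

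**Theorem 2.** *(i) For all couplings, $H_k$ has an excluson description with $\kappa(\Gamma)$ charge species and one magnon species. Its $g$, $G$ and $N_i$ do not depend on $k$ or on the values of the finite couplings.*

*(ii) Suppose that $h$, the $\xi_a(k)$, the $U_{ab}$ and the finite $U_a$ are linearly independent over the rationals. Then every excluson description of $H_k$ has at least $\kappa(\Gamma)+1$ species.*

The hypothesis of (ii) excludes a set of measure zero. We prove (i) here and (ii) in Sec. 4.

*Proof of (i).* Fix an optimal completion. Introduce a charge species $(a,\gamma,\alpha)$ for each orbital $a$, each charge configuration $\gamma$ on $\pi(a)$, and each $\alpha=1,\dots,q_a-1$. There are $\kappa(\Gamma)$ of them. Let $N_{a\gamma\alpha}$ be 1 if the charges on $\pi(a)$ equal $\gamma$ and $n_a\ge\alpha$, and 0 otherwise. We use the same definition for $\alpha=0$ and $\alpha=q_a$, although these are not species. Let the magnon number $N_s$ count the singly occupied orbitals with spin down.

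Order the species by $a$, then by $\gamma$, then by $\alpha$, with the magnon last. Set

$$
F_{a\gamma\alpha}=N_{a\gamma,\alpha-1},\qquad F_s=\sum_{a,\gamma}(N_{a\gamma1}-N_{a\gamma2}). \tag{12}
$$

If $\pi(a)$ is empty, then $N_{a\gamma0}=1$. Otherwise let $b$ be its last member. By property 2,

$$
N_{a\gamma0}=\sum_{\gamma'}\big(N_{b\gamma'\gamma_b}-N_{b\gamma',\gamma_b+1}\big), \tag{13}
$$

where $\gamma'$ runs over the configurations on $\pi(b)$ that agree with $\gamma$ on $\pi(a)\setminus\{b\}$. By induction, each $F_i$ is an integer affine function of earlier species numbers. Comparison with (9) defines $G$ and $g=1-\Lambda$.

To verify the counting, suppose that the species of the orbitals before $a$ encode the charges of those orbitals. Exactly one $\gamma$ then has $N_{a\gamma0}=1$, and the inequalities $0\le N_i\le F_i$ force the species of $a$ with any other $\gamma$ to vanish. For this $\gamma$ the inequalities have $q_a$ solutions, one for each value of $n_a$. So every charge configuration occurs once in (9), with all its charge binomials equal to one. The last factor $\binom{F_s}{N_s}$ counts its spin arrangements. This proves (4).

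By property 1, Eq. (3) holds with $E_0=0$ and

$$
\begin{aligned}
\epsilon_{a\gamma1}&=\xi_a(k)-h+\sum_{b\in\pi(a)}U_{ab}\gamma_b,\\
\epsilon_{a\gamma2}&=\xi_a(k)+h+U_a+\sum_{b\in\pi(a)}U_{ab}\gamma_b,\qquad \epsilon_s=2h,
\end{aligned} \tag{14}
$$

where $U_{ab}=0$ for pairs not in $\Gamma$. ∎

The potential $\Omega=-T\sum_k\log\Xi(x(k))$ is therefore exact for every temperature and lattice size, in both the metallic and the insulating phases.

For one orbital with finite $U$, the states $0,\uparrow,\downarrow,\uparrow\downarrow$ have $(N_1,N_2,N_s)=(0,0,0),(1,0,0),(1,0,1),(1,1,0)$, and

$$
G=\begin{pmatrix}1\\0\\0\end{pmatrix},\qquad g=\begin{pmatrix}1&0&0\\-1&1&0\\-1&1&1\end{pmatrix}. \tag{15}
$$

Species 1 and 2 form the lower and upper Hubbard bands. At $T=h=0$ the Mott insulator is the phase in which the first is full and the second is empty. Deleting species 2 gives the statistics of Ref. [3]. By (ii), no other choice of two species extends that description to generic finite $U$.

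Table 1 lists further cases. For the ring we used the fact that every chordal graph containing an $M$-cycle contains a triangulation of the $M$-gon. Such a triangulation is itself chordal and has $2M-3$ edges and $M-2$ triangles.

**Table 1.** Least number of species, $\kappa(\Gamma)+1$.

| Graph $\Gamma$ | All $U_a$ finite | All $U_a=\infty$ |
|---|---|---|
| One orbital | $3$ | $2$ |
| Tree | $6M-3$ | $2M$ |
| Ring, $M\ge3$ | $18M-27$ | $4M-4$ |
| Complete graph | $3^M$ | $2^M$ |

More generally, suppose that all $q_a$ equal $q$. The treewidth $\tau$ of $\Gamma$ is the least possible value of $\max_a|\pi(a)|$, so

$$
q^{\tau+1}\le\kappa(\Gamma)+1\le(q-1)q^{\tau}M+1.
$$

The Hamiltonian has only $O(M^2)$ couplings, so these lower bounds cannot be obtained by counting parameters.

## 4. Minimality of the Description

We now prove Theorem 2(ii). Take any description with $m$ species, and represent its states by the forests of Sec. 2. We shall extract a completion of $\Gamma$ from each spin-polarized state. Different states may give different completions, so the last step averages over the states.

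**Charges are affine in the species numbers.** Equation (10) is a sum $\sum_O\theta_OO$ of commuting integer-valued operators with rationally independent coefficients. Each eigenvalue of $H_k$ therefore determines the value of each $O$. Choose a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ that sends $\theta_O$ to 1 and the other coefficients to 0. Applying it to the eigenvalues in (3) shows that $O$ is an affine function of the $N_i$.

Taking linear combinations, we find that the following are all affine in $N$:

- the indicator of each event $n_a=\alpha$;
- the product $n_an_b$ for each edge of $\Gamma$;
- the number $\nu$ of singly occupied orbitals with spin down.

Call a forest *polarized* if it has $\nu=0$, the least possible value. The polarized forests correspond one to one with the $Q=\prod_aq_a$ charge configurations.

**Minimal trees.** Write $\nu=\nu_0+\sum_j\nu_jN_j$. Among the trees with root of type $i$, let $X_i$ be the set of those that minimize $\sum_j\nu_jN_j$. We call them minimal. Disjoint subtrees can be chosen independently, so a forest is polarized exactly when its root trees are minimal. Every subtree of a polarized forest is then minimal, and replacing it by another minimal tree of the same type leaves the forest polarized.

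Split $X_i$ into $X_i^0$ and $X_i^1$ according to whether the root is empty or occupied. Each $X_i^\sigma$ is either empty or the full product of the sets $X_j$ over the children of the root. Call type $i$ *branching* if both parts are nonempty. If every type were branching, descending induction would show that every tree is minimal, and $\nu$ would vanish identically. Hence at most $m-1$ types are branching. We shall show that at least $\kappa(\Gamma)$ are.

Call type $i$ *live* if $|X_i|\ge2$ and it occurs in some polarized forest. In a polarized forest the ancestors of a live node are live.

A live type occurs at most once in a polarized forest. Indeed, two nodes of the same type carry disjoint subtrees, since types increase along lines of descent. Filling them with two different minimal trees, in either order, would give two polarized forests with the same $N$ and hence the same charges.

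The polarized forests containing a live type $i$ thus form a product $X_i\times Y_i$. Here $Y_i$ is the set of remainders left when the subtree is cut out.

**Frozen boundaries.** On $X_i\times Y_i$, every affine function of $N$ has the form $f(t)+f'(r)$, where $t\in X_i$ and $r\in Y_i$. Let $C_i$ be the set of orbitals whose charge varies with $t$. Let $\partial C_i$ be the set of orbitals outside $C_i$ that have a neighbor in $C_i$. We claim that varying $r$ changes no charge in $C_i\cup\partial C_i$.

A sum $f(t)+f'(r)$ that takes only the values 0 and 1 depends on $t$ alone or on $r$ alone. For $a\in C_i$, the indicator of some event $n_a=\alpha$ is thus a nonconstant function of $t$ alone. If $n_a$ also varied with $r$, the indicator of some event $n_a=\beta$ with $\beta\ne\alpha$ would be a nonconstant function of $r$ alone. A suitable pair $(t,r)$ would make both equal to 1, which is impossible.

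Next let $b\in\partial C_i$ be adjacent to $a\in C_i$. The charge $n_b$ depends only on $r$. Since $n_an_b$ is also of the form $f(t)+f'(r)$,

$$
[n_a(t)-n_a(t')]\,[n_b(r)-n_b(r')]=0
$$

for all $t,t',r,r'$. So $n_b$ is constant, and the claim follows.

A polarized forest is determined by its charges. The claim therefore gives

$$
|X_i|\le q(C_i),\qquad |Y_i|\le\frac{Q}{q(C_i)\,q(\partial C_i)}. \tag{16}
$$

**A completion from each state.** Fix a polarized forest $s$. From now on we consider only its live nodes, which we label by their types.

If $j$ is a child of $i$, then $C_j\subset C_i$. If $j$ and $j'$ are siblings, or are both roots, then varying the subtree at $j'$ changes only the remainder of $j$. By the claim, $C_{j'}$ is disjoint from $C_j\cup\partial C_j$.

The polarized forests form the product of the sets $X_i$ over the roots, and every charge varies among them. The sets $C_i$ of the roots therefore partition the orbitals. For each root it follows that $\partial C_i$ is empty. Since $\prod_{\text{roots}}|X_i|=Q$, Eq. (16) also gives $|X_i|=q(C_i)$ for each root.

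Let $Z_i$ be $C_i$ with the sets $C_j$ of its children removed. The $Z_i$ partition the orbitals, and

$$
\partial C_j\subset Z_i\cup\partial C_i\qquad\text{for each child $j$ of $i$}.
$$

Order the orbitals so that each $Z_i$ precedes the sets $Z_j$ of its descendants. For $a\in Z_i$, let $\pi(a)$ consist of $\partial C_i$ and the earlier members of $Z_i$.

Induction from the roots, using the inclusion above, shows two things. First, $\partial C_i$ precedes $Z_i$. Second, of any two members of $Z_i\cup\partial C_i$, the earlier belongs to $\pi$ of the later. This gives property 2. An earlier neighbor of $a\in Z_i$ lies either in $Z_i$ or outside $C_i$, and in the second case it lies in $\partial C_i$. This gives property 1.

We have thus obtained a completion. The terms of (11) telescope within each $Z_i$, so

$$
\sum_{i\in s}q(\partial C_i)\,[q(Z_i)-1]\ \ge\ \kappa(\Gamma). \tag{17}
$$

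**Averaging over the states.** If the live node $i$ has mark $\sigma$ in $s$, give it the weight

$$
\omega_i(s)=\frac1{|Y_i|}\left(\frac1{|X_i^\sigma|}-\frac1{|X_i|}\right)\ge0. \tag{18}
$$

There are $|X_i^\sigma||Y_i|$ polarized forests in which $i$ has mark $\sigma$. The sum of $\omega_i(s)$ over all polarized forests containing $i$ is therefore 1 if $i$ is branching, and 0 otherwise. Hence

$$
\sum_s\sum_{i\in s}\omega_i(s)\le m-1. \tag{19}
$$

Put $\rho_i=q(C_i)/|X_i|$. Then $\rho_i\ge1$, with equality at the roots. Letting $j$ run over the children of $i$ in $s$, we have

$$
|X_i^\sigma|=\prod_j|X_j|,\qquad q(C_i)=q(Z_i)\prod_jq(C_j).
$$

Equation (16) now gives

$$
Q\,\omega_i(s)\ge q(\partial C_i)\Big[q(Z_i)\prod_j\rho_j-\rho_i\Big].
$$

Using $\prod_j\rho_j\ge1+\sum_j(\rho_j-1)$ and $q(\partial C_i)\,q(Z_i)\ge q(\partial C_j)$, we obtain

$$
Q\,\omega_i(s)\ge q(\partial C_i)[q(Z_i)-1]+\sum_jq(\partial C_j)(\rho_j-1)-q(\partial C_i)(\rho_i-1).
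$$

Sum this over the nodes of $s$. The last two terms cancel between parents and children, and the last term vanishes at the roots. By (17), $Q\sum_{i\in s}\omega_i(s)\ge\kappa(\Gamma)$. There are $Q$ polarized forests, so (19) yields $m-1\ge\kappa(\Gamma)$. ∎

Two comments delimit the result. First, special couplings can need fewer species. If $\Gamma$ is complete and all $U_a$ and $U_{ab}$ have the same finite value, the energies (14) depend on $\gamma$ only through its total charge. Species with the same total can be merged by adding their numbers and their $F_i$. The right side of (13) then remains affine in the merged numbers, and the same counting argument applies. This leaves $2M^2+1$ species. We do not know whether that number is optimal.

Second, the exact bound concerns species that are good quantum numbers. Exponential growth persists without this requirement. Suppose that a gas with any real $g$ and $G$ has a nonempty bounded region of densities $R=\{\bar N\ge0,\ G-g\bar N\ge0\}$. Suppose also that $E_0$ and the $\epsilon_i$ are linear in the couplings, and that $E_0+\min_R\epsilon\cdot\bar N$ equals the ground-state energy of $H_k$ for all real couplings. The convex hull of the joint eigenvalues of the operators $O$ is then an affine image of $R$.

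For complete $\Gamma$, the face of this hull with $\nu=0$ and no double occupancy projects onto the correlation polytope, the convex hull of the vectors $(n_a,n_an_b)$ with $n\in\{0,1\}^M$. Every polytope that maps affinely onto the correlation polytope has at least $(3/2)^M$ facets [14]. Each face of $R$ has at most $2m$ facets, so $m\ge\frac12(3/2)^M$.

Spin–charge separation thus survives in every model (10), since a single magnon species carries the spin for any number of orbitals. The whole cost of the inter-orbital interaction falls on the charge sector. For generic couplings that cost is exactly $\kappa(\Gamma)$ species.
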